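\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mch}{\mathcal{H}}

\title[A short proof of the sharp lower bound]
{A short proof of the sharp lower bound for resonances in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Christiansen's theorem that, in even dimension $d$,
the resonance counting function of an obstacle, or of a metric perturbation
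which changes the volume, is bounded below by a multiple of $r^d$. Two
applications of Green's formula in a half annulus replace the Poisson
formula, and no high energy resolvent estimate on the real axis is needed.
The proof gives the bound on every nonphysical sheet.
\end{abstract}

\maketitle

\section{Introduction}

Christiansen \cite{ch-sharp} proved that in even dimensions every smooth
obstacle has, up to a constant factor, the largest possible number of
resonances on the two sheets adjacent to the physical one. In this paper we
prove that theorem and its extension to metric perturbations by a shorter
argument, which treats all the nonphysical sheets at once.

Let $d\geq 2$ be even and let $P$ be a self-adjoint, compactly supported
perturbation of $-\Delta$ on $\Real^d$. The resolvent
$R(\lambda)=(P-\lambda^2)^{-1}$, cut off in space, continues meromorphically
from $0<\arg\lambda<\pi$ to the logarithmic cover $\Lambda$ of
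$\mathbb{C}\setminus\{0\}$. Its poles, listed with multiplicity, form the set
$\mcr$ of resonances. For $k\in\mathbb{Z}$ put
$$\Lambda_k=\{k\pi<\arg\lambda<(k+1)\pi\},\qquad
n_k(r)=\#\{\lambda_j\in\mcr\cap\Lambda_k:\ |\lambda_j|<r\}.$$

\begin{thm}\label{thm:obstacle}
Let $d$ be even, and let $\mco\subset\Real^d$ be a nonempty bounded open set
with smooth boundary such that $\Real^d\setminus\overline{\mco}$ is connected.
Let $P=-\Delta$ on $\Real^d\setminus\overline{\mco}$, with the Dirichlet
condition or with the condition $\partial_\nu v=\gamma v$, where
$\gamma\in C^\infty(\partial\mco;\Real)$ is arbitrary. For each $k\neq0$ there
is a $C_k>0$ such that
\begin{equation}\label{eq:main}
r^d/C_k\leq n_k(r)\leq C_kr^d\quad\text{for } r\gg1.
\end{equation}
\end{thm}

\begin{thm}\label{thm:metric}
Let $(M,g)$ be a smooth connected Riemannian manifold of even dimension $d$,
with smooth compact boundary, possibly empty. Assume that $M\setminus K$ is
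isometric to $\Real^d\setminus\overline{B}(0;R_0)$ for a compact set $K$ with
$\vol K\neq\vol B(0;R_0)$. Let $P=-\Delta_g+V$, where
$V\in C_c^\infty(M;\Real)$, with Dirichlet, Neumann or Robin boundary
conditions. Then \eqref{eq:main} holds for each $k\neq0$.
\end{thm}

The upper bounds are Vodev's \cite{vo1,vo2}. For $k=\pm1$ the lower bounds are
Theorems 1.1 and 1.2 of \cite{ch-sharp}. They are proved there by factoring
the scattering determinant in a sector, deriving a Poisson formula,
estimating its remainder with resolvent bounds of Burq and Cardoso--Vodev, and
applying a Tauberian result of Sj\"ostrand--Zworski \cite{sz2}. For general
$k\neq0$, Christiansen \cite{ch-obst} showed that
$\limsup \log n_k(r)/\log r=d$ for obstacles, with a sign condition on
$\gamma$. As far as we know, the lower bound in \eqref{eq:main} is new in this
generality when $|k|\geq2$. For generic potentials, see \cite{ch-hi1} and the
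recent work of Cunningham \cite{cu}.

Our proof rests on a sum rule. Let $S(\lambda)$ be the scattering matrix, and
let the scattering phase $\sigma$ be a continuous function on $(0,\infty)$
with $\det S(\tau)=e^{2\pi i\sigma(\tau)}$.

\begin{thm}\label{thm:sum}
Let $d$ be even, let $k\neq0$, and let $P$ be a black-box operator with
$\sigma(\tau)=O(\tau^d)$ as $\tau\to\infty$. Then, as $r\to\infty$,
\begin{equation}\label{eq:sum}
\sum_{\substack{\lambda_j\in\mcr\cap\Lambda_k\\ 1\leq|\lambda_j|<r}}
\Re\lambda_j^{-d}
=d\int_1^r\frac{\sigma(\tau)}{\tau^{d+1}}\dd\tau+O(1).
\end{equation}
\end{thm}

For the operators of Theorems \ref{thm:obstacle} and \ref{thm:metric}, the
Weyl law gives $\sigma(\tau)\sim c\tau^d$ with $c\neq0$. So the resonances with
$r\leq|\lambda_j|<Lr$ contribute about $cd\log L$ to the sum. Each of them
contributes at most $r^{-d}$ in absolute value, and hence there are at least
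$r^d$ of them when $L$ is large.

Section \ref{s:est} contains three estimates on the scattering matrix. Section
\ref{s:sum} proves the sum rule and compares it with earlier work. Section
\ref{s:proof} deduces Theorems \ref{thm:obstacle} and \ref{thm:metric}. A final
subsection, which those proofs do not use, recovers the black-box statement
\cite[Theorem 4.1]{ch-sharp} without its resolvent hypothesis.

\subsection{Set-up and notation}

A black-box operator \cite{sz1} is a self-adjoint operator $P$, bounded below,
on $\mch=\mch_{R_0}\oplus L^2(\Real^d\setminus B(0;R_0))$. It acts as $-\Delta$
on $H^2$ functions outside $B(0;R_0)$, and
$\mathbf{1}_{B(0;R_0)}(P+i)^{-p}$ is trace class for some $p$. After enlarging
$K$ and $R_0$, the operators above are of this type. We write
$\|\cdot\|_{\tr}$ and $\|\cdot\|_{\HS}$ for the trace and Hilbert--Schmidt
norms and $s_j$ for singular values. Constants $C$ may depend on $P$ and $k$.

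Since $R(\overline\lambda e^{i\pi})=R(\lambda)^*$, the map
$\lambda\mapsto\overline\lambda e^{i\pi}$ takes $\mcr\cap\Lambda_k$ onto
$\mcr\cap\Lambda_{-k}$. It preserves $|\lambda|$ and $\Re\lambda^{-d}$, so
\emph{we assume $k\geq1$ from now on}. We identify $\Lambda_0$ with the upper
half plane and, for $\tau>0$, write $-\tau$ for $\tau e^{i\pi}$. Fix $r_0\geq1$
with $P\geq1-r_0^2$. Then
\begin{equation}\label{eq:res}
\|R(re^{i\theta})\|\leq1/\sin\theta\quad\text{for } r\geq r_0,\ 0<\theta<\pi,
\end{equation}
by the spectral theorem.

The operator $A(\lambda)=S(\lambda)-I$ on $L^2(\Sphere^{d-1})$ is trace class
and meromorphic on $\Lambda$. Set
$$f(\lambda)=\det(I+kA(\lambda)).$$
We use three standard facts about black-box scattering in even dimensions.

\smallskip\noindent
(A) (\cite[Proposition 2.1]{pz}; see also \cite[Theorem 4.26]{dz}.) Take
$\chi_1,\chi_2\in C_c^\infty(\Real^d;[0,1])$ with $\chi_1=1$ near
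$\overline B(0;R_0)$ and $\chi_2=1$ near $\supp\chi_1$. For
$\lambda\in\mathbb{C}$ let $G_j(\lambda):L^2(\Sphere^{d-1})\to\mch$ have the
kernel
$$[\Delta,\chi_j]e^{-i\lambda x\cdot\omega}
=(\Delta\chi_j-2i\lambda\,\omega\cdot\nabla\chi_j)e^{-i\lambda x\cdot\omega}.$$
Then, with a constant $a_d$ depending only on $d$,
$$A(\lambda)=a_d\lambda^{d-2}G_1(\overline\lambda)^*R(\lambda)G_2(\lambda).$$

\smallskip\noindent
(B) (\cite[Proposition 2.1]{ch-hi2}.) For $\tau>0$ the operator $S(\tau)$ is
unitary, and $S(-\tau)=2I-JS(\tau)^*J$, where $(Jh)(\omega)=h(-\omega)$.

\smallskip\noindent
(C) (\cite[Corollary 4.9]{ch-hi2}.) If $\lambda\in\Lambda_0$ is not a pole of
$R$, then the order of vanishing of $f$ at $\lambda$ equals the multiplicity of
$\lambda e^{ik\pi}$ as a resonance.

\section{Preliminary estimates on the scattering matrix}\label{s:est}

By (A), (B) and \eqref{eq:res}, $f$ is holomorphic near
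$\{|\lambda|\geq r_0,\ \Im\lambda\geq0\}$. We first bound it from above by the
singular value method of Melrose \cite{me1} and Zworski \cite{zw1}. Only an
angular average is needed, so the blow-up of \eqref{eq:res} at the real axis
does no harm.

\begin{lemma}\label{l:upper}
For $r\geq r_0$, \ $\int_0^\pi\log^+|f(re^{i\theta})|\dd\theta\leq Cr^d$.
\end{lemma}

\begin{proof}
Let $\lambda=re^{i\theta}$ and $\ell\geq0$. In the kernel of $G_2(\lambda)$,
keep only the first $\ell$ terms of the exponential series. The result is a
polynomial of degree at most $\ell$ in $\omega\in\Sphere^{d-1}$, so it defines
an operator of rank at most $2(\ell+1)^{d-1}$. The error has norm at most
$e^{Cr-\ell}$, because $\sum_{n\geq\ell}t^n/n!\leq e^{et-\ell}$ for $t\geq0$.
Thus (A) and \eqref{eq:res} give
$$s_j(kA(\lambda))\leq\exp\big(\kappa-\tfrac12j^{1/(d-1)}\big),\qquad
\kappa=Cr+\log(1/\sin\theta)\geq1.$$
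By Weyl's inequality, $\log|f(\lambda)|\leq\sum_j\log(1+s_j(kA(\lambda)))$.
Each term with $j\leq(4\kappa)^{d-1}$ is at most $\kappa+1$, and each later
term is at most $\exp(-\frac14j^{1/(d-1)})$. Hence
$\log|f(\lambda)|\leq C\kappa^d$, and we integrate in $\theta$.
\end{proof}

The pointwise estimate $\|A(\tau)\|_{\tr}=O(\tau^{d-1})$ is derived in
\cite{ch-sharp} from a resolvent bound on the real axis. Its averaged form
holds for every black box. The proof adapts the idea behind the classical
Birman--Krein estimate of $\int\|S-I\|_{\tr}$ for trace class perturbations;
see \cite[Chapter 7]{ya}.

\begin{lemma}\label{l:trace}
For $r\geq1$, \ $\int_1^r\|A(\tau)\|_{\tr}\dd\tau\leq Cr^d$.
\end{lemma}

\begin{proof}
We may ignore the discrete set of $\tau>0$ which are poles of $R$. Let
$\Omega=\supp\nabla\chi_1$ and $W(\tau)=\mathbf{1}_\Omega R(\tau)G_2(\tau)$.
The kernel of $G_1(\tau)$ is $O(\tau)$ and vanishes for $x\notin\Omega$, so (A)
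gives
\begin{equation}\label{eq:AW}
\|A(\tau)\|_{\tr}\leq C\tau^{d-1}\|W(\tau)\|_{\HS}
\leq C\tau^{d-1}\big(1+\|W(\tau)\|_{\HS}^2\big).
\end{equation}

Let $w\in L^2(\Omega)$. For $\Im z<0$ put $v_z=(P-z)^{-1}w$ and
$h_z=[\Delta,\chi_2]v_z$. As $\chi_2w=w$, we have
$(-\Delta-z)(1-\chi_2)v_z=h_z$, and therefore
$$|\Im\langle(-\Delta-z)^{-1}h_z,h_z\rangle|
=|\Im z|\,\|(1-\chi_2)v_z\|^2\leq|\Im z|\,\|v_z\|^2=|\Im\langle v_z,w\rangle|.$$
Let $z\to\tau^2$. Then $h_z$ tends in $L^2$, with fixed compact support, to
$h=[\Delta,\chi_2]R(\tau)^*w$, and the left side tends to
$\frac\pi2(2\pi)^{-d}\tau^{d-2}
\int_{\Sphere^{d-1}}|\hat h(\tau\omega)|^2\dd\omega$.
Integration by parts shows that $(W(\tau)^*w)(\omega)=-\hat h(-\tau\omega)$.
Let $\Pi_r=\mathbf{1}_{[1,r^2]}(P)$. Using Stone's formula, we obtain
$$(2\pi)^{-d}\int_1^r\tau^{d-1}\|W(\tau)^*w\|^2\dd\tau
\leq\frac2\pi\int_1^r\Im\langle R(\tau)w,w\rangle\,\tau\dd\tau
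\leq\|\Pi_rw\|^2.$$
Summing over an orthonormal basis of $L^2(\Omega)$ gives
\begin{equation}\label{eq:WPi}
\int_1^r\tau^{d-1}\|W(\tau)\|_{\HS}^2\dd\tau
\leq C\|\mathbf{1}_\Omega\Pi_r\|_{\HS}^2.
\end{equation}

If $v$ is in the range of $\Pi_r$ and $x\in\Omega$, the interior elliptic
estimate for $\Delta^d$, rescaled to a ball about $x$ of radius comparable to
$1/r$, yields
$$|v(x)|\leq Cr^{d/2}\big(\|v\|+r^{-2d}\|P^dv\|\big)\leq Cr^{d/2}\|v\|.$$
Since $\Omega$ is bounded, $\|\mathbf{1}_\Omega\Pi_r\|_{\HS}^2\leq Cr^d$. The
lemma now follows from \eqref{eq:AW} and \eqref{eq:WPi}.
\end{proof}

The next lemma says that $f$ winds like $\det S$ along the positive axis, and
hardly at all along the negative axis. For $k=1$ this observation is from
\cite[Section 2]{ch-sharp}; see also \cite[Section 2]{ch-obst}.

\begin{lemma}\label{l:arg}
For $\tau>0$ we have $f(\pm\tau)\neq0$ and
$\big|\log|f(\pm\tau)|\big|\leq k\|A(\tau)\|_{\tr}$. For suitable continuous
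branches of the argument, the function
$$\alpha(\tau)=\frac1{2\pi}\big(\arg f(\tau)-\arg f(-\tau)\big)$$
satisfies $|\alpha(\tau)-\sigma(\tau)|\leq k\|A(\tau)\|_{\tr}$.
\end{lemma}

\begin{proof}
Put $Q=I-S(\tau)^*$. By unitarity $Q+Q^*\geq0$, so $\|(I+tQ)^{-1}\|\leq1$ for
$t\geq0$. Thus
$$q_m(\tau)=\int_0^m\tr\big(Q(I+tQ)^{-1}\big)\dd t$$
is a logarithm of $\det(I+mQ)$ which is continuous in $\tau$, and
$|q_m(\tau)|\leq m\|A(\tau)\|_{\tr}$. By (B),
$$I+kA(\tau)=S(\tau)\big(I+(k-1)Q\big),\qquad I+kA(-\tau)=J(I+kQ)J.$$
Hence $f(\tau)=\exp(2\pi i\sigma(\tau)+q_{k-1}(\tau))$ and
$f(-\tau)=\exp q_k(\tau)$.
\end{proof}

\section{The sum rule}\label{s:sum}

Increase $r_0$, if necessary, so that $f$ has no zeros on $|\lambda|=r_0$. Let
$z_j$ be the zeros of $f$ in $\Lambda_0$ with $|z_j|>r_0$, listed with
multiplicity. By (C), the points $z_je^{ik\pi}$ are exactly the resonances in
$\Lambda_k$ of modulus greater than $r_0$. Set
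$$F=\frac1{2\pi}\log|f|,\qquad
U_r=\{\lambda:\ r_0<|\lambda|<r,\ \Im\lambda>0\}.$$
Suppose that $f$ has no zeros on $|\lambda|=r$. In $U_r$ we have
$\Delta F=\sum\delta_{z_j}$. Along the positively oriented boundary, with outer
normal $n$, we have $2\pi\,\partial_nF\dd s=\mathrm{d}\arg f$. So for $\psi$
smooth on $\overline{U_r}$, Green's formula reads
\begin{equation}\label{eq:green}
\sum_{|z_j|<r}\psi(z_j)=\int_{U_r}F\Delta\psi
+\int_{\partial U_r}\Big(\psi\,\frac{\mathrm{d}\arg f}{2\pi}
-F\,\partial_n\psi\dd s\Big).
\end{equation}
If $\psi$ is even on the real axis, the two real segments together contribute
$\int_{r_0}^r\psi\dd\alpha$ to the integral of $\psi\,\mathrm{d}\arg f/2\pi$.

\begin{lemma}\label{l:green}
As $r\to\infty$ through values other than the $|z_j|$,
\begin{equation}\label{eq:jensen}
\sum_{|z_j|<r}\log\frac r{|z_j|}
=\int_0^\pi F(re^{i\theta})\dd\theta
+\int_{r_0}^r\alpha(\tau)\frac{\mathrm{d}\tau}\tau+O(\log r)
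\end{equation}
and
\begin{multline}\label{eq:carleman}
\sum_{|z_j|<r}\Re\Big(\frac1{z_j^{d}}-\frac{z_j^d}{r^{2d}}\Big)
=\frac{2d}{r^d}\int_0^\pi F(re^{i\theta})\cos(d\theta)\dd\theta\\
+d\int_{r_0}^r\Big(\frac1{\tau^{d}}+\frac{\tau^d}{r^{2d}}\Big)
\alpha(\tau)\frac{\mathrm{d}\tau}\tau+O(1).
\end{multline}
\end{lemma}

\begin{proof}
Apply \eqref{eq:green} to the harmonic functions
$$\psi(\rho e^{i\theta})=\log(r/\rho)\quad\text{and}\quad
\psi(\rho e^{i\theta})=(\rho^{-d}-r^{-2d}\rho^d)\cos(d\theta).$$
Both vanish on $\rho=r$. On the real axis both have zero normal derivative,
and both are even, since $d$ is even. The outer arc gives the integral in
$\theta$. The real segments give
$\int_{r_0}^r\psi\dd\alpha
=-\int_{r_0}^r\psi'\alpha\dd\tau-\psi(r_0)\alpha(r_0)$.
The last term here and the inner arc contribute $O(\log r)$ in the first case
and $O(1)$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
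Lemmas \ref{l:trace} and \ref{l:arg}, a dyadic decomposition, and the
hypothesis on $\sigma$ give
\begin{equation}\label{eq:alpha}
\int_{r_0}^\infty\frac{|\alpha-\sigma|}{\tau^{d+1}}\dd\tau<\infty,\qquad
\int_{r_0}^r|\alpha|\frac{\mathrm{d}\tau}\tau=O(r^d).
\end{equation}
Write $F=F^+-F^-$ with $F^\pm\geq0$. By \eqref{eq:jensen}, \eqref{eq:alpha} and
Lemma \ref{l:upper},
$$\sum_{|z_j|<r}\log\frac r{|z_j|}+\int_0^\pi F^-(re^{i\theta})\dd\theta
=O(r^d).$$
All terms on the left are nonnegative. Using Lemma \ref{l:upper} again, we get
\begin{equation}\label{eq:type}
\#\{j:|z_j|<r\}=O(r^d),\qquad
\int_0^\pi|F(re^{i\theta})|\dd\theta=O(r^d).
\end{equation}
By \eqref{eq:alpha} and \eqref{eq:type}, the angular integral term in
\eqref{eq:carleman} and the two terms containing $r^{-2d}$ are $O(1)$, and
replacing $\alpha$ by $\sigma$ costs $O(1)$. What remains is
$$\sum_{|z_j|<r}\Re z_j^{-d}
=d\int_{r_0}^r\frac{\sigma(\tau)}{\tau^{d+1}}\dd\tau+O(1).$$
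This extends to all large $r$ by left continuity. Since
$(z_je^{ik\pi})^{-d}=z_j^{-d}$, and only finitely many resonances in
$\Lambda_k$ have $1\leq|\lambda_j|\leq r_0$, we have proved \eqref{eq:sum}.
\end{proof}

\subsection{Comparison with earlier formulae}

Identity \eqref{eq:jensen} is Jensen's formula for a half plane. It was used to
count resonances by Froese \cite{fr}, Petkov--Zworski \cite{pz} and Stefanov
\cite{st}, and in even dimensions in \cite{ch-hi1,cu}. Identity
\eqref{eq:carleman} is of Carleman type. The way we combine them follows the
Fourier series proof (see \cite{rt}) of Lindel\"of's theorem, by which an entire
function of integer order $d$ and finite type has bounded sums
$\sum_{0<|z_j|<r}z_j^{-d}$ over its zeros. In a half plane the boundary adds
the integral in \eqref{eq:sum}.

In odd dimensions the same computation gives no lower bound. There $\tau^{-d}$
and $\arg\det S(\tau)$ are both odd, and the contributions of the two real
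segments cancel.

\section{Proof of Theorems \ref{thm:obstacle} and \ref{thm:metric}}
\label{s:proof}

We need only the leading term of the Weyl law for the scattering phase. For
obstacles this is classical; see \cite{me2}. We use the black-box form, valid
in either parity, from \cite{ch-weyl}; it is also recalled in
\cite[Section 2]{st}. Let $P^\sharp$ be the operator obtained by placing the
black box in a large flat torus $\mathbb{T}$, let $N^\sharp(r)$ count its
eigenvalues in $[0,r^2]$, and let $c_d=(2\pi)^{-d}\vol B(0;1)$. If $P$ has no
positive eigenvalues, $N^\sharp(r)=O(r^d)$, and
$N^\sharp(r+1)-N^\sharp(r)=o(r^d)$, then
$$\sigma(r)=N^\sharp(r)-c_d\vol(\mathbb{T})\,r^d+o(r^d).$$

\begin{proof}[Proof of Theorems \ref{thm:obstacle} and \ref{thm:metric}]
Theorem \ref{thm:obstacle} is the case $K=\overline B(0;R_0)\setminus\mco$ of
Theorem \ref{thm:metric}. Since $M$ is connected, Rellich's theorem and unique
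continuation show that $P$ has no positive eigenvalues. The operator
$P^\sharp$ acts on a compact manifold of volume
$\vol\mathbb{T}+\vol K-\vol B(0;R_0)$ and obeys the usual Weyl law. Hence
$$\sigma(\tau)=c\tau^d+o(\tau^d),\qquad
c=c_d\big(\vol K-\vol B(0;R_0)\big)\neq0.$$
Choose $r_1$ so that $\sigma(\tau)/(c\tau^d)\geq1/2$ for $\tau\geq r_1$.
Subtract \eqref{eq:sum} at $r$ from \eqref{eq:sum} at $Lr$. For $r\geq r_1$ and
$L>1$ this gives
$$\frac{n_k(Lr)}{r^d}\geq
\Bigg|\sum_{\substack{\lambda_j\in\mcr\cap\Lambda_k\\ r\leq|\lambda_j|<Lr}}
\Re\lambda_j^{-d}\Bigg|\geq\frac{d|c|}2\log L-C,$$
with $C$ independent of $r$ and $L$. Fix $L$ so large that the right side is at
least $1$. Then $n_k(r)\geq(r/L)^d$ for all $r\geq Lr_1$.

The upper bound is in \cite{vo1,vo2}. It also follows from \eqref{eq:type},
apart from the fact that resonances in $\Lambda_k$ do not accumulate at $0$.
\end{proof}

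\subsection{Black boxes with a singular wave trace}

Let $u(t)=2\tr(\cos t\sqrt P-\cos t\sqrt{-\Delta})$ be the wave trace,
interpreted as in \cite{zw2}, and let $n_e(r)$ count the eigenvalues of $P$ in
$[-r^2,r^2]$. The hypotheses of \cite[Theorem 4.1]{ch-sharp} imply those of the
next theorem with $k=-1$, because $|D_t|^{d-1}\delta_0$ is a nonzero multiple
of $t^{-d}$ on $t>0$ when $d$ is even.

\begin{thm}\label{thm:wave}
Let $d$ be even, let $k\neq0$, and let $P$ be a black-box operator. Suppose that
$N(r)=n_k(r)+n_e(r)$ is $O(r^d)$, that $u$ is a continuous function on some
interval $(0,\epsilon)$, and that $t^du(t)\to b\neq0$ as $t\downarrow0$. Then
$N(r)\geq r^d/C$ for $r\gg1$.
\end{thm}

\begin{proof}
By the Birman--Krein formula (\cite[Section 1]{ch-weyl}, \cite{zw2}),
$\sigma+n_e$ is, up to sign and an additive constant, the spectral shift
function at energy $\tau^2$. In particular
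$\int_1^\infty|\sigma|\tau^{-p}\dd\tau<\infty$ for some $p$, and the
distribution $u(t)-2\int_{r_0}^\infty\cos(t\tau)\dd(\sigma+n_e)(\tau)$ is smooth
on $\Real$. The argument for \eqref{eq:type} therefore bounds
$\int_0^\pi|F(Te^{i\theta})|\dd\theta$ by a power of $T$.

Take a nonzero $\phi\geq0$ in $C_c^\infty((0,\infty))$, and for $r\geq1$ set
$\psi_r(\lambda)=\Re\int e^{it\lambda/r}\phi(t)\dd t$. This function is
harmonic, and even on $\Real$. For every $m$,
$$|\psi_r(\lambda)|+r|\nabla\psi_r(\lambda)|\leq C_m(1+|\lambda|/r)^{-m}
\quad\text{if }\Im\lambda\geq0.$$
Apply \eqref{eq:green} on $U_{2T}$ to $\psi_r(\lambda)\beta(|\lambda|/T)$, where
$\beta\in C_c^\infty((-2,2))$ equals $1$ on $[-1,1]$, and let $T\to\infty$. The
area integral tends to $0$, and the inner arc contributes $O(1)$. On the real
axis, dropping $F\partial_n\psi_r$ and replacing $\alpha$ by $\sigma$ (after
integrating by parts) costs at most
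$$C+\frac Cr\int_{r_0}^\infty(1+\tau/r)^{-d-1}\|A(\tau)\|_{\tr}\dd\tau
=O(r^{d-1}),$$
by Lemmas \ref{l:arg} and \ref{l:trace}. Thus
$\sum_j\psi_r(z_j)=\int_{r_0}^\infty\psi_r\dd\sigma+O(r^{d-1})$, and so
\begin{align*}
\sum_j\psi_r(z_j)+\int_{r_0}^\infty\psi_r\dd n_e
&=\frac12\int u(t/r)\phi(t)\dd t+O(r^{d-1})\\
&=\frac b2\,r^d\int t^{-d}\phi(t)\dd t+o(r^d).
\end{align*}
Hence $\int_0^\infty(1+\tau/r)^{-d-1}\dd N(\tau)\geq c_1r^d$ for some $c_1>0$
and all large $r$. We conclude as in \cite{sz2}. Since $N(\tau)=O(\tau^d)$, the
part of this integral over $\tau\geq Lr$ is at most $Cr^d/L$. For a fixed large
$L$ it follows that $N(Lr)\geq c_1r^d/2$.
\end{proof}

\end{document}
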